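\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{A Counting Form of Bang's Lemma and Order Statistics of Dependent Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given any function of independent random variables, rank its value against the values obtained by resampling one variable at a time. We show that the resulting ranks are always positively dependent: every sum of nondecreasing functions of them dominates its independent counterpart in the convex order, and a companion inequality holds for every arrangement of subspaces. Both inequalities are sharp. From them, we obtain:
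(i) a form of Bang's lemma that controls how many planks cover a random point;
(ii) a comparison with constant one between the order statistics of linear mixtures of symmetric unimodal sources and those of independent variables, also under matroid constraints; and
(iii) the Mallat--Zeitouni conjecture on the optimality of the Karhunen--Lo\`eve basis, in every dimension, under either of two explicit spectral conditions.
The conjecture for general spectra is not settled.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Summary of Results}

A nonlinear transform coder expands an $n$-dimensional signal in an orthonormal basis and discards the $k$ coefficients of smallest magnitude. Mallat and Zeitouni~\cite{MZ} conjectured that, for centered Gaussian signals, the Karhunen--Lo\`eve~(KL) basis minimizes the resulting mean squared error. The obstacle is that the coefficients in other bases are dependent, and few exact inequalities are available for the small order statistics of dependent variables.

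It would suffice to know that making the coefficients independent, with their variances unchanged, can only reduce the error. This is false, by an example of van Handel reported in~\cite{LT}. The purpose of this paper is to find a comparison with independent variables that does hold with constant one. The comparison we find needs neither Gaussianity nor linearity: it is a property of arbitrary functions on product spaces.

\subsubsection*{Related Work}
Mallat and Zeitouni~\cite{MZ} proved their conjecture for one retained coefficient. Litvak and Tikhomirov~\cite{LT} proved it up to a universal constant factor in the error. Gao, Ji, and Liu~\cite{GJL} recently obtained an approximate version from a correlation-gap bound.

Bang's lemma~\cite{Bang} produces one point that avoids a given family of planks. Ball~\cite{Ball} combined it with a symmetrization of the coefficient matrix, and our use of symmetric square roots follows his idea. Bakaev and Polyanskii~\cite{BP} recently determined the smallest volume that planks of given total width leave uncovered in a ball. These results concern points that lie in \emph{no} plank. For order statistics, we need to control the number of planks in which a point lies.

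Our main proof counts leading points of spaces of polynomials. This is the device behind the footprint bound of coding theory~\cite{GH}, and related monomial counts on grids have recently been used in learning theory~\cite{HMMS,Pab}. One instance of our inequality, on the binary cube, is contained in Kalai's count of faces of simple polytopes~\cite{Kalai}.

\subsubsection*{Contributions}
\begin{itemize}
\item We prove two sharp positive-dependence inequalities for the conditional ranks of an arbitrary function of independent variables (Theorem~\ref{thm:ranks}).
\item We deduce a counting form of Bang's lemma and a comparison of selection costs (Theorem~\ref{thm:linear}). They hold for all symmetric unimodal sources, all offsets, and all matroids representable over~$\R$. The comparison involves no constant.
\item We apply the comparison to nonlinear approximation. Theorem~\ref{thm:concave} is a spectral inequality for concave losses and general symmetric unimodal sources. Theorem~\ref{thm:square} proves the Mallat--Zeitouni conjecture under explicit conditions. One consequence is that it holds whenever $k\le 0.34\,n/\sqrt{\kappa}-1/2$, where $\kappa$ is the condition number of the covariance matrix.
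\end{itemize}
We fall short of the full conjecture. Section~\ref{sec:discussion} explains where the argument stops.

\subsubsection*{Notation}
Matrices are set in boldface capitals and vectors in boldface lowercase. We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$. The vector $\bx$ with its $i$th entry removed is $\bx_{-i}$, and $L_k(\bx)$ is the sum of the $k$ smallest entries of~$\bx$, where $1\le k\le n$. Scalar functions act on vectors entrywise. The variables $g,g_1,\dots,g_n$ are independent standard Gaussians with density~$\varphi$, and $F(x)=\Prob[|g|\le x]$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Model}

\subsection{Conditional Ranks}
Let $\bxi=(\xi_1,\dots,\xi_n)$ have independent entries with values in arbitrary measurable spaces, and let $\mu_i$ be the law of~$\xi_i$. Let $H$ be a real measurable function on the product space. Let $V_1,\dots,V_n$ be uniform on~$[0,1]$, independent of each other and of~$\bxi$. The $i$th \emph{conditional rank} is
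\begin{multline}
U_i=\mu_i\{z: H(z,\bxi_{-i})<H(\bxi)\}\\
+V_i\,\mu_i\{z: H(z,\bxi_{-i})=H(\bxi)\},
\label{eq:rank}
\end{multline}
where $z$ occupies the $i$th position. The second term breaks ties. Each $U_i$ is uniform on~$[0,1]$, but the $U_i$ are in general dependent.

\subsection{Linear Mixtures}
\label{sec:mixtures}
In the applications, each $\xi_i$ is real and has an even density that is nonincreasing on~$[0,\infty)$. We call such a source \emph{symmetric unimodal}. We consider
\begin{equation}
\bx=\bM\bxi+\bb ,
\label{eq:mixture}
\end{equation}
where $\bb\in\R^n$ is arbitrary, $\bM$ has nonnegative diagonal entries, and $\bD\bM$ is symmetric for some diagonal matrix~$\bD$ with positive diagonal. The \emph{decoupled} vector~$\by$ has the independent entries $y_i=M_{ii}\xi_i$.

A Gaussian vector with covariance matrix~$\bK$ has the form~\eqref{eq:mixture} with $\bM=\bK^{1/2}$. In general, $\bM$ need not be nonnegative definite.

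\subsection{Selection Costs}
A \emph{linear rank function} on subsets of~$[n]$ is a function
\[
\varrho(S)=\dim\sum_{i\in S}E_i ,
\]
where $E_1,\dots,E_n$ are subspaces of a finite-dimensional real vector space~$E$. If every $E_i$ has dimension at most one, $\varrho$ defines a matroid of rank $k=\varrho([n])$. For nonnegative weights~$\bz$, let $C_\varrho(\bz)$ be the smallest total weight of a basis of this matroid. Because the greedy algorithm finds an optimal basis,
\begin{equation}
C_\varrho(\bz)=\int_0^\infty\bigl(k-\varrho(\{i: z_i\le a\})\bigr)\,da .
\label{eq:greedy}
\end{equation}
Lines in general position in~$\R^k$ give $C_\varrho=L_k$. The cost of a minimum spanning tree is another example.

A \emph{loss} is a continuous nondecreasing function $\ell:[0,\infty)\to[0,\infty)$ with $\ell(0)=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison Inequalities}

\subsection{Conditional Ranks}

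\begin{thm}
\label{thm:ranks}
For every $H$, the ranks~\eqref{eq:rank} have the following properties.

(a) If $h_1,\dots,h_n:[0,1]\to\R$ are nondecreasing and $\psi:\R\to\R$ is convex, then
\begin{equation}
\E\,\psi\Bigl(\sum_{i} h_i(U_i)\Bigr)\ge \E\,\psi\Bigl(\sum_{i} h_i(V_i)\Bigr).
\label{eq:convex}
\end{equation}

(b) If $\varrho$ is a linear rank function and $u_1,\dots,u_n\in[0,1]$, then
\begin{equation}
\E\,\varrho(\{i:U_i\le u_i\})\le \E\,\varrho(\{i:V_i\le u_i\}).
\label{eq:rankineq}
\end{equation}

Equality holds in both if $H$ is a sum of functions of one variable each.
\end{thm}

\begin{IEEEproof}
We prove both statements on a finite grid and then pass to the limit.

\emph{Step 1: leading points.} Let $\prec$ be any total order on $\Omega=[q]^n$. The \emph{$i$-line} through $\omega\in\Omega$ consists of the $q$ points that agree with~$\omega$ outside coordinate~$i$. Let $r_i(\omega)$ be the number of points on this line that precede~$\omega$. On each $i$-line, $r_i$ takes every value in $\{0,\dots,q-1\}$ once.

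The \emph{leading point} of a nonzero function on~$\Omega$ is the first point at which it does not vanish. For a linear space~$W$ of real functions on~$\Omega$, let $\Lambda(W)$ be the set of leading points of its nonzero elements. Gaussian elimination gives
\begin{equation}
|\Lambda(W)|=\dim W .
\label{eq:elimination}
\end{equation}
The monomials $\omega^\alpha=\prod_i\omega_i^{\alpha_i}$, with $\alpha\in A=\{0,\dots,q-1\}^n$, form a basis of the functions on~$\Omega$. Let $P_{i,s}$ be the span of those with $\alpha_i<s$, where $0\le s\le q$. Then
\begin{equation}
\Lambda(P_{i,s})=\{\omega: r_i(\omega)<s\}.
\label{eq:leading}
\end{equation}
Indeed, let $f\in P_{i,s}$ have leading point~$\omega$. On the $i$-line through~$\omega$, the function~$f$ is a nonzero polynomial of degree less than~$s$ with at least $r_i(\omega)$ zeros. Hence $r_i(\omega)<s$. This proves one inclusion, and both sets have $sq^{n-1}$ elements.

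\emph{Step 2: the convex order.} Let $\eta_1,\dots,\eta_n$ be nondecreasing on $\{0,\dots,q-1\}$. Put $\eta(\alpha)=\sum_i\eta_i(\alpha_i)$ and $r=(r_1,\dots,r_n)$. For $c\in\R$, define
\[
T=\{\alpha\in A:\eta(\alpha)<c\},\quad
B=\Lambda\bigl(\mathrm{span}\{\omega^\alpha:\alpha\in T\}\bigr).
\]
By~\eqref{eq:elimination}, $|B|=|T|$. The monomials with $\alpha\in T$ and $\alpha_i<s$ span a space whose leading points lie both in~$B$ and in $\Lambda(P_{i,s})$. Therefore, for all $i$ and~$s$,
\[
|\{\omega\in B: r_i(\omega)<s\}|\ge|\{\alpha\in T:\alpha_i<s\}| .
\]
Since $\eta_i$ is nondecreasing and $|B|=|T|$, summation by parts yields
$\sum_{\omega\in B}\eta_i(r_i(\omega))\le\sum_{\alpha\in T}\eta_i(\alpha_i)$. Consequently,
\begin{align*}
\sum_{\omega\in\Omega}\bigl(c-\eta(r(\omega))\bigr)_+
&\ge\sum_{\omega\in B}\bigl(c-\eta(r(\omega))\bigr)\\
&\ge\sum_{\alpha\in T}\bigl(c-\eta(\alpha)\bigr)
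=\sum_{\alpha\in A}\bigl(c-\eta(\alpha)\bigr)_+ .
\end{align*}
Moreover, $\sum_\omega\eta(r(\omega))=\sum_\alpha\eta(\alpha)$. On a finite subset of~$\R$, every convex function is an affine function plus a nonnegative combination of functions $t\mapsto(c-t)_+$. Hence
\begin{equation}
\sum_{\omega\in\Omega}\psi\bigl(\eta(r(\omega))\bigr)\ge\sum_{\alpha\in A}\psi\bigl(\eta(\alpha)\bigr).
\label{eq:finite-a}
\end{equation}

\emph{Step 3: linear rank functions.} Fix integers $s_i\in\{0,\dots,q\}$ and consider the space of $E$-valued functions
\[
W=\sum_i P_{i,s_i}\otimes E_i .
\]
Expansion in monomials shows that
\[
\dim W=\sum_{\alpha\in A}\varrho(\{i:\alpha_i<s_i\}).
\]
Let $W_\omega\subset E$ be the set of values $f(\omega)$ of those $f\in W$ that vanish at all points preceding~$\omega$. These spaces are the successive quotients of a filtration of~$W$, so $\dim W=\sum_\omega\dim W_\omega$. If $r_i(\omega)<s_i$, then~\eqref{eq:leading} provides an element of $P_{i,s_i}$ with leading point~$\omega$, and so $E_i\subset W_\omega$. It follows that
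\begin{equation}
\sum_{\omega\in\Omega}\varrho(\{i:r_i(\omega)<s_i\})\le\sum_{\alpha\in A}\varrho(\{i:\alpha_i<s_i\}).
\label{eq:finite-b}
\end{equation}

\emph{Step 4: passage to the limit.} For each~$i$, take independent copies $(\xi_i^{(t)},V_i^{(t)})$, $t\ge1$, the first of which is $(\xi_i,V_i)$. Order the points $\omega\in[q]^n$ by the value of $H(\xi_1^{(\omega_1)},\dots,\xi_n^{(\omega_n)})$, and break ties by $\sum_iV_i^{(\omega_i)}$. Almost surely, this is a total order.

By exchangeability, the law of $r(\omega)$ does not depend on~$\omega$. By the law of large numbers, applied conditionally on the first copies, $r_i(1,\dots,1)/q\to U_i$ almost surely as $q\to\infty$. Apply~\eqref{eq:finite-a} with $\eta_i(s)=h_i(s/q)$ and~\eqref{eq:finite-b} with $s_i=\lceil qu_i\rceil$, divide by~$q^n$, and take expectations. Since $U_i$ is uniform, it is almost surely a continuity point of~$h_i$ and different from~$u_i$. Bounded convergence gives~\eqref{eq:convex} and~\eqref{eq:rankineq}.

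Finally, if $H$ is a sum of functions of one variable, $U_i$ depends only on $(\xi_i,V_i)$, so the ranks are independent.
\end{IEEEproof}

\subsubsection*{Nearly Optimal Points of a Landscape}
Take $q=2$, and let $d(\omega)$ be the number of neighbors that precede~$\omega$ in an arbitrary ordering of the binary cube. Then~\eqref{eq:finite-a} reads
\[
\sum_\omega\psi(d(\omega))\ge\sum_{j=0}^n\binom nj\psi(j).
\]
The case $\psi(j)=2^j$ is Kalai's count~\cite{Kalai}. The choice $\psi(j)=(m+1-j)_+$ shows that every ordering has at least $\binom nm/(m+1)$ points with at most $m$ preceding neighbors.

\subsection{Linear Mixtures}

\begin{thm}
\label{thm:linear}
Let $\bx$ and $\by$ be as in Section~\ref{sec:mixtures}, and let $t_1,\dots,t_n\in[0,\infty]$.

(a) For every nondecreasing convex~$\psi$,
\[
\E\,\psi\bigl(|\{i:|x_i|>t_i\}|\bigr)\ge\E\,\psi\bigl(|\{i:|y_i|>t_i\}|\bigr).
\]

(b) For every linear rank function~$\varrho$,
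\[
\E\,\varrho(\{i:|x_i|\le t_i\})\le\E\,\varrho(\{i:|y_i|\le t_i\}).
\]

(c) For every matroid representable over~$\R$ and every loss~$\ell$, we have $\E\,C_\varrho(\ell(|\bx|))\ge\E\,C_\varrho(\ell(|\by|))$. In particular,
\begin{equation}
\E\,L_k(\ell(|\bx|))\ge\E\,L_k(\ell(|\by|)),\qquad 1\le k\le n.
\label{eq:orderstat}
\end{equation}
\end{thm}

\begin{IEEEproof}
We apply Theorem~\ref{thm:ranks} to
\[
H(\bxi)=\bxi^T\bD\bM\bxi+2\bb^T\bD\bxi .
\]
Put $u_i=\Prob[|y_i|\le t_i]$. We claim that
\begin{equation}
|x_i|\le t_i\quad\Longrightarrow\quad U_i\le u_i .
\label{eq:inclusion}
\end{equation}
If $M_{ii}=0$, then $u_i=1$ and there is nothing to prove. Otherwise, write $x_i=M_{ii}\xi_i+R_i$, where $R_i$ depends only on~$\bxi_{-i}$. Because $\bD\bM$ is symmetric,
\[
H(\bxi)=\frac{D_{ii}}{M_{ii}}\,(M_{ii}\xi_i+R_i)^2+\text{a function of }\bxi_{-i}.
\]
Hence, if $|x_i|\le t_i$,
\begin{align*}
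U_i&\stackrel{(a)}{=}\mu_i\{z:|M_{ii}z+R_i|<|x_i|\}\\
&\stackrel{(b)}{\le}\mu_i\{z:|M_{ii}z|<|x_i|\}\le u_i .
\end{align*}
Here, (a) holds because ties have measure zero, and (b) holds because a symmetric unimodal law gives the most mass to the centered interval among all intervals of the same length. This proves~\eqref{eq:inclusion}.

The random sets $\{i:V_i\le u_i\}$ and $\{i:|y_i|\le t_i\}$ have the same law. Part~(a) therefore follows from~\eqref{eq:inclusion} and~\eqref{eq:convex}, with $h_i$ the indicator function of $(u_i,1]$. Part~(b) follows from~\eqref{eq:inclusion}, \eqref{eq:rankineq}, and the monotonicity of~$\varrho$. For each $a\ge0$, the condition $\ell(|x|)\le a$ is equivalent to $|x|\le t$ for some $t\in[0,\infty]$. Integrating part~(b) according to~\eqref{eq:greedy} gives part~(c).
\end{IEEEproof}

\subsubsection{Relation to Bang's Lemma}
Let $\bM$ be symmetric with unit diagonal, let $\xi_i$ be uniform on $[-\theta_i,\theta_i]$, and let $t_i<\theta_i$. With $\psi(j)=(j-n+1)_+$, part~(a) gives
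\begin{equation}
\Prob\bigl[|x_i|>t_i\text{ for all }i\bigr]\ge\prod_i(1-t_i/\theta_i).
\label{eq:bang}
\end{equation}
Letting $t_i\uparrow\theta_i$ and using compactness, we find a point of the box at which $|x_i|\ge\theta_i$ for all~$i$. This is the form of Bang's lemma that yields the plank theorem~\cite{Bang}. Other choices of~$\psi$ give information on the points that lie in a few of the planks $\{|x_i|\le t_i\}$.

Equality in~\eqref{eq:bang} is not confined to diagonal matrices. Take $n=2$, the all-ones matrix~$\bM$, $\theta_i=1$, $t_i=t$, and $\bb=(t,-t)$. The left side is then $\Prob[|\xi_1+\xi_2|>2t]=(1-t)^2$.

\subsubsection{The Variances Cannot Be Preserved}
Let $x_1,x_2,x_3$ be the projections of a standard planar Gaussian vector onto three unit vectors at angles of~$120^\circ$. The set where all $|x_i|\ge t$ has distance $2t$ from the origin, so its probability is at most $e^{-2t^2}$. For three independent standard Gaussians, the corresponding probability is $e^{-(3/2+o(1))t^2}$ as $t\to\infty$. Thus part~(a) fails if $y_i$ is given the variance of~$x_i$. Theorem~\ref{thm:linear} uses the variance $2/3$ in this example.

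%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear Approximation}

Inequality~\eqref{eq:orderstat} removes the dependence. It remains to pass from the diagonal of~$\bM$ to its eigenvalues. We use two classical facts~\cite{MOA}. The diagonal of a symmetric matrix is majorized by its eigenvalue vector, and so it is a convex combination of permutations of that vector. Moreover, up to a permutation, a majorized vector can be reached by finitely many transfers from a larger to a smaller entry, none of which reverses the order of the two entries involved.

\begin{thm}
\label{thm:concave}
Let the sources in~\eqref{eq:mixture} be identically distributed, and let $\bM$ be symmetric and nonnegative definite with eigenvalues $\nu_1,\dots,\nu_n$. For every concave loss~$\ell$ and every~$k$,
\[
\E\,L_k(\ell(|\bx|))\ge\E\,L_k\bigl(\ell(\nu_1|\xi_1|),\dots,\ell(\nu_n|\xi_n|)\bigr).
\]
\end{thm}

\begin{IEEEproof}
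The function $L_k$ is a minimum of sums of entries, so it is concave and nondecreasing. Hence
\[
\bs\mapsto\E\,L_k\bigl(\ell(s_1|\xi_1|),\dots,\ell(s_n|\xi_n|)\bigr)
\]
is concave and symmetric on $[0,\infty)^n$. Its value at the diagonal of~$\bM$ is therefore at least its value at $(\nu_1,\dots,\nu_n)$. Now apply~\eqref{eq:orderstat}.
\end{IEEEproof}

For squared error, concavity is lost. Let $\bK$ be a covariance matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and let
\[
e_k=\E\,L_k(\lambda_1g_1^2,\dots,\lambda_ng_n^2)
\]
be the error in the KL basis. A change of orthonormal basis preserves the spectrum. The Mallat--Zeitouni conjecture thus states that $\E\,L_k(\bx^2)\ge e_k$ for every centered Gaussian vector~$\bx$ whose covariance matrix has this spectrum.

\begin{thm}
\label{thm:square}
Let $\bx$ be Gaussian with covariance matrix~$\bK$ and arbitrary mean, and let $\lambda_n>0$. Then
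\begin{equation}
\E\,L_k(\bx^2)\ge\min\{e_k,\;k\lambda_n/37\}.
\label{eq:barrier}
\end{equation}
Furthermore, $\E\,L_k(\bx^2)\ge e_k$ if either $e_k\le k\lambda_n/37$ or
\begin{equation}
n\,F\biggl(\frac{n\sqrt{\lambda_n}}{\sum_i\sqrt{\lambda_i}}\biggr)\ge 2k+1 .
\label{eq:condition}
\end{equation}
\end{thm}

\begin{IEEEproof}
For $\bs\in(0,\infty)^n$, let $N(a)$ be the number of indices~$l$ with $s_l|g_l|\le a$, and define
\begin{align}
\Psi(\bs)&=\E\,L_k(s_1^2g_1^2,\dots,s_n^2g_n^2)\notag\\
&=\int_0^\infty 2a\,\E\,(k-N(a))_+\,da .
\label{eq:Psi}
\end{align}
By~\eqref{eq:orderstat}, $\E\,L_k(\bx^2)$ is at least the value of~$\Psi$ at the diagonal of~$\bK^{1/2}$. Up to a permutation, this diagonal is joined to $(\sqrt{\lambda_1},\dots,\sqrt{\lambda_n})$ by a path of transfers. We start the path at the latter point, where $\Psi=e_k$. Along the path, $\sum_ls_l$ is constant and all $s_l\ge t_0:=\sqrt{\lambda_n}$. We distinguish the points of the path according to whether
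\begin{equation}
\sum_lF(t_0/s_l)\ge2k+1 .
\label{eq:count}
\end{equation}

\emph{Where~\eqref{eq:count} holds, $\Psi$ does not decrease.} Let $w_i(a)$ be the probability that at most $k-1$ indices $l\ne i$ satisfy $s_l|g_l|\le a$. Differentiation of~\eqref{eq:Psi} gives $\partial_i\Psi=4J_i(s_i)$, where
\[
J_i(t)=t^{-2}\int_0^\infty a^2\varphi(a/t)\,w_i(a)\,da .
\]
Let $s_i\ge s_j$. Then $w_i\le w_j$, and so $J_i(s_i)\le J_j(s_i)$. By~\eqref{eq:count}, $\sum_{l\ne j}F(t_0/s_l)\ge2k$. Lemma~\ref{lem:tail} in the Appendix then shows that $a^2w_j(a)$ is nonincreasing for $a\ge t_0$. For $t\ge t_0$, we obtain
\begin{align*}
J_j'(t)&=\int_0^\infty x^2(x^2-2)\varphi(x)\,w_j(tx)\,dx\\
&\stackrel{(a)}{\le}w_j(t)\biggl[\int_{\sqrt2}^\infty(x^2-2)\varphi(x)\,dx\\
&\hspace{5.5em}-\int_0^1x^2(2-x^2)\varphi(x)\,dx\biggr]
\stackrel{(b)}{\le}0 .
\end{align*}
In (a), we used $w_j(tx)\ge w_j(t)$ for $x\le1$, dropped the nonpositive contribution of $[1,\sqrt2]$, and used $w_j(tx)\le w_j(t)/x^2$ for $x\ge\sqrt2$. For (b), the two integrals equal
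\[
\sqrt2\,\varphi(\sqrt2)-\tfrac12\bigl(1-F(\sqrt2)\bigr)<0.13
\]
and $2\varphi(1)-\tfrac12F(1)>0.14$, respectively. Thus $J_j(s_i)\le J_j(s_j)$, and so $\partial_i\Psi\le\partial_j\Psi$. The derivative of~$\Psi$ along a transfer from $s_i$ to~$s_j$ is therefore nonnegative.

\emph{Where~\eqref{eq:count} fails, $\Psi>k\lambda_n/37$.} By concavity, $F(1)\,z\le F(z)\le2\varphi(0)\,z$ for $0\le z\le1$. For $0\le x\le1$, it follows that
\[
\E\,N(xt_0)\le\frac{2\varphi(0)}{F(1)}\,(2k+1)\,x\le3.51\,kx .
\]
Jensen's inequality and~\eqref{eq:Psi} give
\[
\Psi\ge kt_0^2\int_0^{1/3.51}2x(1-3.51x)\,dx
=\frac{k\lambda_n}{3\cdot3.51^2}>\frac{k\lambda_n}{37}.
\]

Now let $c$ be the right side of~\eqref{eq:barrier}. The path starts with $\Psi\ge c$. Wherever $\Psi<c$, condition~\eqref{eq:count} holds and $\Psi$ does not decrease. Hence $\Psi$ never falls below~$c$. This proves~\eqref{eq:barrier} and the first sufficient condition.

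Finally, $s\mapsto F(t_0/s)$ is convex for $s\ge t_0$, since its second derivative has the sign of $2-t_0^2/s^2$. By Jensen's inequality, \eqref{eq:condition} implies~\eqref{eq:count} along the whole path, so that $\Psi\ge e_k$ at its end.
\end{IEEEproof}

\subsubsection*{The Two Conditions}
With $\kappa=\lambda_1/\lambda_n$, the left side of~\eqref{eq:condition} is at least $0.68\,n/\sqrt\kappa$. The conjecture therefore holds for $k\le0.34\,n/\sqrt\kappa-1/2$. The condition $e_k\le k\lambda_n/37$ places no limit on the condition number: appending larger eigenvalues to a spectrum can only reduce~$e_k$, so the condition is preserved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Outlook}
\label{sec:discussion}

Theorem~\ref{thm:ranks} requires only that all coordinates be ranked by the same function. For linear mixtures, the symmetry of $\bD\bM$ supplies this function.

The ranks $U_i$ have exactly the marginals of the~$V_i$. In the proof of Theorem~\ref{thm:linear}, the marginals change only in step~(b), where the offset~$R_i$ is discarded. For Gaussian vectors, this replaces the variance $K_{ii}$ by $[\bK^{1/2}]_{ii}^2$. The loss is harmless for coefficients that are usually retained, which is the situation in Theorem~\ref{thm:square}. It is not harmless for coefficients that are usually discarded. For $k=n$, for instance, the conjecture is an identity, whereas our bound is strictly smaller unless $\bK$ is diagonal. A proof of the full conjecture along these lines would have to recover the energy of the offsets, and hence control their dependence on the ranks.

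We also do not know whether~\eqref{eq:rankineq} extends from linear rank functions to all submodular functions. Our proof uses the linear representation in an essential way.

%%%%%%%%%%%
\appendix[A Tail Estimate]

\begin{lem}
\label{lem:tail}
For finitely many numbers $s_l>0$, let $N(a)$ be the number of indices with $s_l|g_l|\le a$, and put $w(a)=\Prob[N(a)\le k-1]$. If $\E\,N(t_0)\ge2k$, then $a^2w(a)$ is nonincreasing for $a\ge t_0$.
\end{lem}

\begin{IEEEproof}
Fix $a\ge t_0$. Put $p_l=F(a/s_l)$, $m=\sum_lp_l\ge2k$, and $\pi_j=\Prob[N(a)=j]$. Let $S$ be the set of indices counted by $N(a)$, and let $N_{-l}=|S\setminus\{l\}|$. For every~$j$,
\begin{multline}
\sum_lp_l(1-p_l)\Prob[N_{-l}=j]\\
=\E\Bigl[\mathbf 1\{|S|=j\}\sum_{l\notin S}p_l\Bigr]\ge(m-j)\pi_j .
\label{eq:identity}
\end{multline}

The bounds $F(x)\le2\varphi(0)x$ and $1-F(x)\le e^{-x^2/2}$ give $xF'(x)\ge F(x)(1-F(x))$. Hence, by~\eqref{eq:identity},
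\begin{equation}
-aw'(a)=\sum_la\frac{dp_l}{da}\Prob[N_{-l}=k-1]\ge(m-k+1)\pi_{k-1}.
\label{eq:derivative}
\end{equation}

Next, $(j+1)\pi_{j+1}=\sum_lp_l\Prob[N_{-l}=j]\ge(m-j)\pi_j$, again by~\eqref{eq:identity}. For $j\le k-2$, this gives $\pi_j\le\theta\pi_{j+1}$ with
\[
\theta=\frac{k-1}{m-k+2}<1 .
\]
Summing a geometric series, we find $\pi_{k-1}\ge(1-\theta)w(a)$. Together with~\eqref{eq:derivative}, this yields
\[
-\frac{aw'(a)}{w(a)}\ge\frac{(m-k+1)(m-2k+3)}{m-k+2}\ge m-2k+2\ge2 ,
\]
which is the assertion.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{MZ} S.~Mallat and O.~Zeitouni, ``A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction,'' arXiv:1109.0489, 2011.

\bibitem{LT} A.~E. Litvak and K.~Tikhomirov, ``Order statistics of vectors with dependent coordinates, and the Karhunen--Lo\`eve basis,'' \emph{Ann. Appl. Probab.}, vol.~28, 2018.

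\bibitem{GJL} M.~Gao, Z.~Ji, and C.~Liu, ``A correlation-gap bound for nonlinear Gaussian PCA,'' arXiv:2607.15035, 2026.

\bibitem{Bang} T.~Bang, ``A solution of the `plank problem','' \emph{Proc. Amer. Math. Soc.}, vol.~2, pp.~990--993, 1951.

\bibitem{Ball} K.~Ball, ``The plank problem for symmetric bodies,'' \emph{Invent. Math.}, vol.~104, pp.~535--543, 1991.

\bibitem{BP} E.~Bakaev and A.~Polyanskii, ``Optimal partial plank coverings,'' arXiv:2607.27483, 2026.

\bibitem{GH} O.~Geil and T.~H{\o}holdt, ``Footprints or generalized Bezout's theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, pp.~635--641, 2000.

\bibitem{HMMS} S.~Hanneke, Q.~Meng, S.~Moran, and A.~Shaeiri, ``An optimal Sauer lemma over $k$-ary alphabets,'' preprint, 2026.

\bibitem{Pab} C.~Pabbaraju, ``The optimal sample complexity of multiclass and list learning,'' preprint, 2026.

\bibitem{Kalai} G.~Kalai, ``A simple way to tell a simple polytope from its graph,'' \emph{J. Combin. Theory Ser. A}, vol.~49, pp.~381--383, 1988.

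\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd~ed. New York: Springer, 2011.

\end{thebibliography}

\end{document}
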